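\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lp}[1]{\mathbf{L}^{#1}}
\newcommand{\W}[2]{\mathbf{W}^{#1,#2}}
\newcommand{\Ck}[1]{\mathbf{C}^{#1}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\wnorm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\sgn}{sgn}

\title{Well Posedness and Differentiability for the Continuity Equation\\
  with a Non Local Flow: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

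\begin{document}

\maketitle

\begin{abstract}
  \noindent Colombo, Herty and Mercier proved that the continuity
  equation with a non local speed is well posed in $\Lp1$ and that its
  solutions are G\^ateaux differentiable with respect to the initial
  datum. We derive both theorems from Duhamel's formula for the linear
  continuity equation. The proof needs no doubling of variables, no
  second derivatives of the solution and no regularity theory for the
  linearized equation. As a consequence, two of the four original
  hypotheses on the speed can be dropped, and differentiability holds
  at every datum in $\W11\cap\Lp\infty$.

  \medskip

  \noindent\textit{2020 Mathematics Subject Classification:} 35L65,
  35B30, 49K20
\end{abstract}

\section{Introduction}

This note concerns the Cauchy problem in $\R^N$
\begin{equation}
  \label{eq:CE}
  \begin{cases}
    \partial_t\rho+\dv\bigl(\rho\,V(\rho)\bigr)=0\\
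    \rho(0,x)=\rho_o(x)\,,
  \end{cases}
\end{equation}
where the vector field $V(\rho)$ depends on the whole density
$\rho(t,\cdot)$. Typical choices are
$V(\rho)=v(\int_0^1\rho\dd x)$ for supply chains and
$V(\rho)=v(\rho*\eta)\,\vec v(x)$ for crowds.

Colombo, Herty and Mercier~\cite{CHM} obtained two main results
on~\eqref{eq:CE}. The first,~\cite[Theorem~2.2]{CHM}, says
that~\eqref{eq:CE} generates a local semigroup $S$ on
$\Lp1\cap\Lp\infty\cap\BV$. The second,~\cite[Theorem~2.11]{CHM}, says
that $\rho_o\mapsto S_t\rho_o$ is G\^ateaux differentiable in the
$\Lp1$ norm, its derivative along $r_o$ being the solution to
\begin{equation}
  \label{eq:lin}
  \begin{cases}
    \partial_t r+\dv\bigl(r\,V(\rho)+\rho\,DV(\rho)(r)\bigr)=0\\
    r(0,x)=r_o(x)\,.
  \end{cases}
\end{equation}
Local conservation laws lack this property, see~\cite{BG}. We prove
both results, in Theorem~\ref{thm:wp} and Theorem~\ref{thm:diff}.

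The proofs in~\cite{CHM} adapt the total variation and stability
estimates for general balance laws of~\cite{CMR}, which come from
Kru\v zkov's doubling of variables~\cite{K}. It is known by now that
characteristics suffice for the well posedness of the usual models,
see~\cite{CrL,KP,KPS}. The contraction estimates in these works use
the integral form of the non local term, whereas in~\cite{CHM} and
here $V$ is an abstract map. Total variation and stability estimates
for the linear equation are derived from characteristics
in~\cite{CR}, the latter by differentiating the flow along an
interpolation between two velocity fields.

As for differentiability, $S_t(\rho_o+hr_o)$ is compared in~\cite{CHM}
with $\rho+hr$. The error term contains $\nabla r$. One must then
estimate $r$ in $\W11$, hence $\rho$ in $\W21$, hence $\nabla^3V$. The
version for systems in~\cite{CL} also asks for two derivatives of the
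datum. The argument closest to ours is the recent one of Friedrich,
G\"ottlich, Iacomini and Ziegler~\cite[Theorem~2.8]{FGIZ}, set in
$\Lp2$, for a one dimensional traffic model. They use the solution
operators of the linear equation together with the equation
\begin{equation}
  \label{eq:quot}
  \partial_t r_h+\dv\bigl(r_h\,V(\rho_h)\bigr)
  =-\dv\left(\rho\,\frac{V(\rho_h)-V(\rho)}{h}\right)
\end{equation}
for the quotient $r_h=(\rho_h-\rho)/h$, where $\rho_h$ is the
perturbed solution. To pass to the limit they propagate $\W2\infty$
regularity for $\rho$, solve the linearized equation in $\mathbf{H}^1$
and bound $r_h$ in $\mathbf{H}^1$. For differentiability of measure
solutions, in a weaker norm, see~\cite{GHL}.

Our point is that all these higher order estimates can be left out. We
keep $V(\rho_h)$ on the left of~\eqref{eq:quot} and compare the
Duhamel formulas for $r_h$ and $r$, rather than their equations. Then
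neither $r_h$ nor $r$ is ever differentiated. It is enough that the
solution operators of $V(\rho_h)$ converge \emph{strongly} to those of
$V(\rho)$. These operators are isometries of $\Lp1$, so convergence
need only be checked on a dense set, and there it is given by the same
inequality~\eqref{eq:stab} that yields existence, uniqueness and
Lipschitz dependence. That inequality is itself one application of
Duhamel's formula. Strong convergence of evolution operators is a
classical tool for continuous dependence, see Kato~\cite{Kato}. We
also borrow Bielecki's weighted norm~\cite{B}, which removes all
iterations over short time intervals. Otherwise we rely only on
textbook facts about ordinary differential equations and about Sobolev
and $\BV$ functions.

Section~\ref{sec:main} states the two theorems and compares them with
those of~\cite{CHM}. Section~\ref{sec:ex} uses an explicit model to
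show where they cannot be improved. In particular, the Lipschitz
constant of $S_t$ has to depend on the total variation of the data,
which the statement in~\cite{CHM} omits. The proofs are in
Section~\ref{sec:proofs}.

\section{Notation and Main Results}
\label{sec:main}

\subsection{Well Posedness of~(\ref{eq:CE})}

Function spaces are over $\R^N$ unless otherwise indicated,
$\norm{\cdot}_p$ is the $\Lp{p}$ norm, $\nabla$ acts on $x$, and
$\norm{f}_{\W1p}=\norm{f}_p+\norm{\nabla f}_p$. Vectors carry the
Euclidean norm. For a vector field $w$, we measure $\nabla w$ and
$\nabla^2w$ by the sum of the moduli of their entries, so that
$|\dv w|\le|\nabla w|$ and $|\nabla\dv w|\le|\nabla^2w|$. We set
\[
  \X=\Lp1\cap\Lp\infty\cap\BV\,,\qquad
  \X_\alpha=\{f\in\X\colon 0\le f\le\alpha\}\,,
\]
with the $\Lp1$ distance. The first hypothesis follows from
condition~\textbf{(V1)} of~\cite{CHM}.

\begin{description}
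\item[(H1)] $V$ maps $\Lp1$ into $(\Ck2\cap\Lp\infty)(\R^N;\R^N)$. For
  each $\beta>0$ there is $C(\beta)>0$ such that, whenever
  $\rho,\sigma\in\Lp1$ and $\norm{\rho}_\infty,\norm{\sigma}_\infty\le\beta$,
  \begin{gather*}
    \norm{\nabla V(\rho)}_\infty\le C(\beta)\,,\qquad
    \norm{\nabla^2V(\rho)}_1\le C(\beta)\,,\\
    \norm{V(\rho)-V(\sigma)}_\infty
    +\norm{\dv\bigl(V(\rho)-V(\sigma)\bigr)}_1
    \le C(\beta)\norm{\rho-\sigma}_1\,.
  \end{gather*}
\end{description}

Solutions are defined through the linear problem
\begin{equation}
  \label{eq:L}
  \partial_tu+\dv(u\,w)=g\,,\qquad u(0)=u_o\,,
\end{equation}
where $w$ and $\nabla w$ are bounded and $g$, $u_o$ are locally
integrable. A locally integrable $u$ on $[0,T]\times\R^N$ is a
\emph{weak solution} to~\eqref{eq:L} if, for all
$\varphi\in\mathbf{C}_c^\infty(\left[0,T\right[\times\R^N)$,
\begin{equation}
  \label{eq:weak}
  \iint\bigl[u\,(\partial_t\varphi+w\cdot\nabla\varphi)+g\,\varphi\bigr]
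  \dd x\dd t+\int u_o\,\varphi(0,\cdot)\dd x=0\,.
\end{equation}
A \emph{Kru\v zkov solution} is a bounded $u$ that has essential limit
$u_o$ in $\mathbf{L}^1_{\mathrm{loc}}$ as $t\to0$ and satisfies
\begin{equation}
  \label{eq:K}
  \iint\bigl[(u-k)(\partial_t\varphi+w\cdot\nabla\varphi)
  +(g-k\dv w)\,\varphi\bigr]\sgn(u-k)\dd x\dd t\ge0
\end{equation}
for all $k\in\R$ and all non negative
$\varphi\in\mathbf{C}_c^\infty(\left]0,T\right[\times\R^N)$. Such a $u$
is a weak solution: take $k>\sup|u|$, then $k<-\sup|u|$, and cut off
the test function near $t=0$.

\begin{definition}
  A \emph{solution} to~\eqref{eq:CE} on $[0,T]$ is a bounded function
  $\rho\in\Ck0([0,T];\Lp1)$ that solves~\eqref{eq:L} weakly with
  $w(t)=V(\rho(t))$, $g=0$ and $u_o=\rho_o$.
\end{definition}

\begin{theorem}
  \label{thm:wp}
  Assume~\textbf{(H1)}. For $\rho_o\in\X$, problem~\eqref{eq:CE} has at
  most one solution on any time interval. Let $0<\alpha<\beta$,
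  $C=C(\beta)$ and $T=T(\alpha,\beta)=C^{-1}\ln(\beta/\alpha)$. If
  $\norm{\rho_o}_\infty\le\alpha$, a solution $\rho$ exists on $[0,T]$.
  It is a Kru\v zkov solution, it is non negative if $\rho_o$ is, and
  for $t\in[0,T]$:
  \begin{enumerate}
  \item $\norm{\rho(t)}_\infty\le e^{Ct}\norm{\rho_o}_\infty\le\beta$.
  \item If $\tilde\rho$ is the solution with another such datum
    $\tilde\rho_o$, then
    \[
      \norm{\rho(t)-\tilde\rho(t)}_1\le e^{CMt}\norm{\rho_o-\tilde\rho_o}_1\,,
      \qquad
      M=e^{3CT}\bigl(\tv(\rho_o)+(1+CT)\norm{\rho_o}_\infty\bigr).
    \]
  \item $\tv(\rho(t))\le e^{3Ct}\bigl(\tv(\rho_o)+Ct\norm{\rho_o}_\infty\bigr)$.
  \end{enumerate}
  In particular, $\rho\in\Ck0([0,T];\X_\beta)$ when $\rho_o\in\X_\alpha$.
\end{theorem}

This is~\cite[Theorem~2.2]{CHM}, extended to signed data and with
uniqueness among weak solutions. There, the Lipschitz constant is
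stated as if it were uniform on $\X_\alpha$. Read literally this is
false, see Section~\ref{sec:ex}. The proof in~\cite{CHM} gives a
constant that depends on the total variation, as above, and so does
the later statement~\cite[Theorem~2.2]{CL}.

For $\rho_o\in\X$, we write $S_t\rho_o$ for the solution and
$I_{\mathrm{ex}}$ for its maximal interval of existence.

\subsection{Differentiability}

The second hypothesis is condition~\textbf{(V4)} of~\cite{CHM}, with
$\W1\infty$ in place of $\W2\infty$.

\begin{description}
\item[(H2)] For $\rho\in\Lp1\cap\Lp\infty$ there is a linear map
  $DV(\rho)\colon\Lp1\to\W1\infty(\R^N;\R^N)$. For each $\beta>0$ there
  is $K(\beta)$ such that, whenever $\rho,\sigma,r\in\Lp1$ and
  $\norm{\rho}_\infty,\norm{\sigma}_\infty\le\beta$,
  \begin{align*}
    \norm{DV(\rho)(r)}_{\W1\infty}&\le K(\beta)\norm{r}_1\,,\\
    \norm{V(\sigma)-V(\rho)-DV(\rho)(\sigma-\rho)}_{\W1\infty}
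    &\le K(\beta)\norm{\sigma-\rho}_1^2\,.
  \end{align*}
\end{description}

\noindent We use~\textbf{(H2)} only at the points $\rho=S_t\rho_o$. If
$\rho_o\ge0$, it is therefore needed only for $\rho\ge0$, which is how
it is written in~\cite{CHM}. For other data, $V$ has to be
differentiable at signed densities for~\eqref{eq:lin} to make sense.

We call $r\in\Lp\infty([0,T];\Lp1)$ a weak, or Kru\v zkov, solution
to~\eqref{eq:lin} if it is one to~\eqref{eq:L} with $w=V(\rho)$,
$g=-\dv\bigl(\rho\,DV(\rho)(r)\bigr)$ and $u_o=r_o$.

\begin{theorem}
  \label{thm:diff}
  Assume~\textbf{(H1)} and~\textbf{(H2)}. Let
  $\rho_o\in\W11\cap\Lp\infty$, $[0,T]\subset I_{\mathrm{ex}}$ and
  $\rho(t)=S_t\rho_o$.
  \begin{enumerate}
  \item For $r_o\in\Lp1$, problem~\eqref{eq:lin} has a unique weak
    solution $r$. It belongs to $\Ck0([0,T];\Lp1)$ and
    satisfies~\eqref{eq:K}. The map
    $\Sigma^{\rho_o}_t\colon r_o\mapsto r(t)$ is linear and bounded on
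    $\Lp1$.
  \item For $r_o\in\X$ and $|h|$ small, $S_t(\rho_o+hr_o)$ is defined
    for all $t\in[0,T]$, and
    \[
      \lim_{h\to0}\ \sup_{t\in[0,T]}
      \norm{\frac{S_t(\rho_o+hr_o)-S_t\rho_o}{h}-\Sigma^{\rho_o}_t(r_o)}_1=0\,.
    \]
  \item If moreover $\rho_o\in\W1\infty$, $r_o\in\Lp1\cap\Lp\infty$ and
    $\sup_{t\le T}\norm{\nabla^3V(\rho(t))}_\infty<\infty$, then $r$ is
    bounded. Hence it is the unique Kru\v zkov solution
    to~\eqref{eq:lin}.
  \end{enumerate}
\end{theorem}

This contains~\cite[Theorem~2.11]{CHM}, which takes
$\rho_o\in\W1\infty\cap\W21$ and $r_o\in\W11\cap\Lp\infty$ and has two
further hypotheses. One is~\textbf{(V3)}, namely
$\norm{\nabla^3V(\rho)}_\infty\le C(\norm{\rho}_\infty)$. Here it serves
only in item~3, because Kru\v zkov solutions are bounded by
definition. The other,~\textbf{(V5)}, is an $\Lp1$ analogue
of~\textbf{(V4)} for $\dv V$, and we do not use it.
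Under~\textbf{(V1)} and~\textbf{(V4)} alone,
\cite[Theorem~2.10]{CHM} asserts only the weak convergence of a
subsequence of the quotients.

\section{A Model of Supply Chain Type}
\label{sec:ex}

This section is not used in the proofs. Let $N=1$ and let the speed
depend on the total load: $V(\rho)=v(\int_\R\rho\dd x)$. The load is
conserved, so that
\[
  (S_t\rho_o)(x)=\rho_o\bigl(x-t\,V(\rho_o)\bigr).
\]
Fix $t>0$ and take first $v(m)=m$. Then~\textbf{(H1)}, \textbf{(H2)}
and all of~\textbf{(V1)}--\textbf{(V5)} hold.

\emph{$S_t$ is not Lipschitz on $\X_\alpha$.} Let $\rho_o$ equal
$\alpha/2$ on $\bigcup_{j=0}^{n-1}[\frac jn,\frac jn+\frac1{2n}]$ and
vanish elsewhere, and let
$\tilde\rho_o=(1+\frac{2}{\alpha nt})\rho_o$. For large $n$ both data
lie in $\X_\alpha$, at distance $1/(2nt)$. At time $t$ their
displacements differ by $1/(2n)$, so the two solutions have
essentially disjoint supports and their distance is at least
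$\alpha/2$. The ratio of the distances is at least
$\alpha nt=t\tv(\rho_o)$.

\emph{In Theorem~\ref{thm:diff}, $\W11$ cannot be replaced by $\BV$.}
For $\rho_o=r_o=\chi_{[0,1]}$ the quotients tend, as distributions, to
$\chi_{[t,1+t]}+t\,(\delta_{1+t}-\delta_t)$, which is not in $\Lp1$.

\emph{Signed data require~\textbf{(H2)} at signed densities.} With
$v(m)=|1+m|$, \textbf{(H1)} holds, and~\textbf{(H2)} holds for
$\rho\ge0$. If $\rho_o,r_o\in\mathbf{C}_c^\infty$ have integrals $-1$
and $1$, the quotients tend to $r_o\mp t\rho_o'$ as $h\to0^\pm$.

\section{Detailed Proofs}
\label{sec:proofs}

\subsection{Two Lemmas on the Linear Equation}

Fix $T>0$. We call $w\colon[0,T]\times\R^N\to\R^N$ \emph{admissible
  with constant $C$} if it is bounded, continuous, of class $\Ck2$ in
$x$, and $\norm{\nabla w(t)}_\infty\le C$,
$\norm{\nabla^2w(t)}_1\le C$ for all $t$.

Let $s\mapsto X(s;t,x)$ be the integral curve of $w$ through $x$ at
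time $t$. By the standard theory of ordinary differential equations,
which needs no continuity of $\nabla w$ in time, $X$ is Lipschitz in
all its variables and $X(s;t,\cdot)$ is a $\Ck1$ diffeomorphism with
Lipschitz constant at most $e^{C|t-s|}$. By Liouville's formula, its
Jacobian determinant is the exponential factor in the definition
\begin{equation}
  \label{eq:U}
  \bigl(U_w(t,s)f\bigr)(x)=f\bigl(X(s;t,x)\bigr)
  \exp\left(-\int_s^t\dv w\bigl(\tau,X(\tau;t,x)\bigr)\dd\tau\right),
  \qquad s,t\in[0,T].
\end{equation}
Hence $U_w(t,s)$ is a positive linear \emph{isometry} of $\Lp1$, and
$U_w(t,s)\,U_w(s,\tau)=U_w(t,\tau)$. The map
$(t,s)\mapsto U_w(t,s)f\in\Lp1$ is continuous, by dominated convergence
if $f\in\mathbf{C}^0_c$ and by density if $f\in\Lp1$. Clearly,
\begin{equation}
  \label{eq:sup}
  \norm{U_w(t,s)f}_\infty\le e^{|t-s|\sup|\dv w|}\,\norm{f}_\infty\,.
\end{equation}

The first lemma is classical, compare~\cite[Lemma~5.1]{CHM}
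and~\cite[Section~2]{CrL}. One change of variables proves all of it.

\begin{lemma}
  \label{lem:duhamel}
  Let $w$ be admissible, $u_o\in\Lp1$ and $g\in\Lp1([0,T]\times\R^N)$.
  The only weak solution to~\eqref{eq:L} is
  \begin{equation}
    \label{eq:duhamel}
    u(t)=U_w(t,0)\,u_o+\int_0^tU_w(t,s)\,g(s)\dd s\,.
  \end{equation}
  It belongs to $\Ck0([0,T];\Lp1)$ and satisfies~\eqref{eq:K} with
  equality.
\end{lemma}

\begin{proof}
  At first, let $u$, $g$, $u_o$ be only locally integrable. By
  mollification, \eqref{eq:weak} extends to all Lipschitz $\varphi$
  with compact support in $\left[0,T\right[\times\R^N$. The map
  $(t,y)\mapsto(t,X(t;0,y))$ is bi-Lipschitz, so
  $\psi(t,y)=\varphi(t,X(t;0,y))$ ranges over this same class, and
  $\partial_t\psi(t,y)=(\partial_t\varphi+w\cdot\nabla\varphi)(t,X(t;0,y))$
  a.e. Put $\hat u(t)=U_w(0,t)u(t)$ and $\hat g(t)=U_w(0,t)g(t)$. The
  substitution $x=X(t;0,y)$ turns~\eqref{eq:weak} into
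  \[
    \iint(\hat u\,\partial_t\psi+\hat g\,\psi)\dd y\dd t
    +\int u_o\,\psi(0,\cdot)\dd y=0\,.
  \]
  Thus $u$ is a weak solution if and only if
  \begin{equation}
    \label{eq:lagr}
    \hat u(t,y)=u_o(y)+\int_0^t\hat g(s,y)\dd s\qquad\text{a.e.}
  \end{equation}
  Applying $U_w(t,0)$ gives~\eqref{eq:duhamel} and the continuity in
  time.

  By the chain rule in $t$, \eqref{eq:lagr} implies
  $|\hat u|=|u_o|+\int_0^t\hat g\,\sgn\hat u\dd s$. By the same
  equivalence, $|u|$ is then a weak solution with source $g\sgn u$.
  Apply this to $u-k$, which is a weak solution with source
  $g-k\dv w$. The result is~\eqref{eq:K} with equality.
\end{proof}

For $f\in\X$ we set
$M(f)=e^{3CT}\bigl(\tv(f)+(1+CT)\norm{f}_\infty\bigr)$.

\begin{lemma}
  \label{lem:est}
  Let $w$, $\tilde w$ be admissible with constant $C$, and
  $0\le s\le t\le T$. If $f$ is bounded and $\nabla f\in\Lp{p}$, with
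  $p=1$ or $p=\infty$, then $U_w(t,s)f$ is weakly differentiable and
  \begin{equation}
    \label{eq:grad}
    \norm{\nabla U_w(t,s)f}_p\le e^{3Ct}
    \left(\norm{\nabla f}_p
      +\norm{f}_\infty\int_0^t\norm{\nabla^2w(\tau)}_p\dd\tau\right).
  \end{equation}
  If $f\in\X$, then
  \begin{align}
    \label{eq:tv}
    \tv\bigl(U_w(t,s)f\bigr)
    &\le e^{3Ct}\bigl(\tv(f)+Ct\norm{f}_\infty\bigr),\\
    \label{eq:stab}
    \norm{U_{\tilde w}(t,s)f-U_w(t,s)f}_1
    &\le M(f)\int_s^t
    \bigl(\norm{\tilde w-w}_\infty+\norm{\dv(\tilde w-w)}_1\bigr)\dd\tau\,.
  \end{align}
\end{lemma}

\begin{proof}
  For $\tau\in[s,t]$, the map $Y_\tau=X(\tau;t,\cdot)$ has Lipschitz
  constant at most $e^{Ct}$ and Jacobian at least $e^{-Ct}$. Hence
  $\norm{\nabla(\zeta\circ Y_\tau)}_p\le e^{2Ct}\norm{\nabla\zeta}_p$
  for any weakly differentiable $\zeta$. Write
  $U_w(t,s)f=e^{-\theta}\,(f\circ Y_s)$, where
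  $\theta=\int_s^t(\dv w(\tau))\circ Y_\tau\dd\tau$. Then
  $|\theta|\le Ct$ and, by Fubini's theorem,
  $\norm{\nabla\theta}_p\le e^{2Ct}\int_0^t\norm{\nabla^2w(\tau)}_p\dd\tau$.
  Now~\eqref{eq:grad} follows from
  \[
    \nabla U_w(t,s)f
    =e^{-\theta}\bigl(\nabla(f\circ Y_s)-(f\circ Y_s)\,\nabla\theta\bigr).
  \]

  Let $f\in\W11\cap\Lp\infty$. Then~\eqref{eq:tv} follows
  from~\eqref{eq:grad} with $p=1$. Put $u(t)=U_w(t,s)f$ and
  $z(t)=U_{\tilde w}(t,s)f-u(t)$. By Lemma~\ref{lem:duhamel} on
  $[s,T]$, $z$ is a weak solution to
  \[
    \partial_tz+\dv(z\,\tilde w)
    =-\nabla u\cdot(\tilde w-w)-u\dv(\tilde w-w)\,,\qquad z(s)=0\,.
  \]
  Both $\norm{\nabla u(t)}_1$ and $\norm{u(t)}_\infty$ are at most
  $M(f)$. So the $\Lp1$ norm of the source on $[s,t]\times\R^N$ is at
  most the right hand side of~\eqref{eq:stab}, which we may suppose
  finite. Since $U_{\tilde w}$ is isometric, \eqref{eq:duhamel}
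  gives~\eqref{eq:stab}.

  A general $f\in\X$ is the $\Lp1$ limit of its mollifications, whose
  total variation and $\Lp\infty$ norm do not exceed those of $f$.
  Both~\eqref{eq:tv} and~\eqref{eq:stab} pass to the limit, because the
  operators are isometries and $\tv$ is lower semicontinuous in
  $\Lp1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wp}}
\label{sec:wp}

For the moment let $T,\beta>0$ be arbitrary, and $C=C(\beta)$. For
$\lambda>0$, the norm
$\wnorm{\sigma}=\sup_{t\le T}e^{-\lambda t}\norm{\sigma(t)}_1$ makes
$\Ck0([0,T];\Lp1)$ a Banach space, and
\begin{equation}
  \label{eq:weight}
  e^{-\lambda t}\int_0^t\norm{\sigma(s)}_1\dd s\le\frac1\lambda\,\wnorm{\sigma}\,.
\end{equation}
The subset
$\B=\{\sigma\colon\norm{\sigma(t)}_\infty\le\beta\text{ for all }t\}$
is closed. If $\sigma\in\B$, then $V(\sigma)$ is admissible with
constant $C$, by~\textbf{(H1)}. For $f\in\X$ define
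\[
  \Q_f\colon\B\to\Ck0([0,T];\Lp1)\,,\qquad
  (\Q_f\sigma)(t)=U_{V(\sigma)}(t,0)f\,.
\]
By Lemma~\ref{lem:duhamel}, the solutions to~\eqref{eq:CE} in $\B$ are
exactly the fixed points of $\Q_{\rho_o}$, and they are Kru\v zkov
solutions. The isometry property, \eqref{eq:stab} and~\textbf{(H1)}
give
\begin{equation}
  \label{eq:key}
  \bigl\|(\Q_f\sigma)(t)-(\Q_{\tilde f}\tilde\sigma)(t)\bigr\|_1
  \le\|f-\tilde f\|_1+C\,M(f)\int_0^t\norm{\sigma(s)-\tilde\sigma(s)}_1\dd s\,.
\end{equation}
Apply~\eqref{eq:key} to two solutions and use Gronwall's lemma. This
proves item~2. It also proves uniqueness, since any two solutions lie
in $\B$ when $\beta$ is large.

If $\lambda>2CM(f)$, then~\eqref{eq:key} and~\eqref{eq:weight} give
\begin{equation}
  \label{eq:contr}
  \wnorm{\Q_f\sigma-\Q_{\tilde f}\tilde\sigma}
  \le\|f-\tilde f\|_1+\tfrac12\,\wnorm{\sigma-\tilde\sigma}\,.
\end{equation}
Let now $\norm{\rho_o}_\infty\le\alpha$ and $T=T(\alpha,\beta)$. Then
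$\Q_{\rho_o}$ maps $\B$ into itself by~\eqref{eq:sup}, and it is a
contraction by~\eqref{eq:contr}. Its fixed point is the solution. The
sign of $\rho$, item~1 and item~3 are read from~\eqref{eq:U},
\eqref{eq:sup} and~\eqref{eq:tv}. \qed

\subsection{Proof of Theorem~\ref{thm:diff}}

Let $w=V(\rho)$ and let $m>0$ be a bound for $|\rho|$. Since
$\rho(t)=U_w(t,0)\rho_o$, the number
$R=\sup_{t\le T}\norm{\rho(t)}_{\W11}$ is finite by~\eqref{eq:grad}.
By~\textbf{(H2)}, the linear operators
\[
  A(t)f=-\dv\bigl(\rho(t)\,DV(\rho(t))(f)\bigr)
  \qquad\text{satisfy}\qquad
  \norm{A(t)f}_1\le\kappa\norm{f}_1\,,\quad\kappa=R\,K(m)\,.
\]

\medskip\noindent\textbf{1. The linearized equation.}
For $f\in\Lp1\cap\Lp\infty$, the map
$t\mapsto DV(\rho(t))(f)\in\Lp\infty$ is continuous, being the uniform
limit of $[V(\rho(t)+\varepsilon f)-V(\rho(t))]/\varepsilon$ as
$\varepsilon\to0$. By density and the first bound in~\textbf{(H2)},
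$(t,f)\mapsto DV(\rho(t))(f)$ is continuous on $[0,T]\times\Lp1$. So,
for $r\in\Lp\infty([0,T];\Lp1)$, the field $\rho\,DV(\rho)(r)$ and its
divergence are measurable in $(t,x)$, and
$Ar\in\Lp\infty([0,T];\Lp1)$.

By Lemma~\ref{lem:duhamel}, the weak solutions to~\eqref{eq:lin} are
therefore, up to null sets, the functions $r\in\Ck0([0,T];\Lp1)$ with
\begin{equation}
  \label{eq:r}
  r(t)=U_w(t,0)\,r_o+\int_0^tU_w(t,s)\,A(s)\,r(s)\dd s\,,
\end{equation}
and they satisfy~\eqref{eq:K}. By~\eqref{eq:weight} with
$\lambda>\kappa$, the right hand side is a contraction in $r$.
Hence~\eqref{eq:r} has exactly one solution. It is linear in $r_o$,
and $\norm{r(t)}_1\le e^{\kappa t}\norm{r_o}_1$ by Gronwall's lemma.
Item~1 is proved.

\medskip\noindent\textbf{2. The perturbed solutions exist on $[0,T]$.}
Let $r_o\in\X$ and $|h|\le1$. We use the notation of
Paragraph~\ref{sec:wp} with
\[
  \beta=m+\bigl(\norm{\rho_o}_\infty+\norm{r_o}_\infty\bigr)e^{(C(m)+1)T},
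  \qquad
  \lambda>2C\bigl(M(\rho_o)+M(r_o)\bigr),
\]
and we set $K=K(\beta)$, $\Lambda=2e^{\lambda T}\norm{r_o}_1$. The set
$\B_h=\{\sigma\in\B\colon\wnorm{\sigma-\rho}\le2|h|\norm{r_o}_1\}$ is
closed and contains $\rho$. If $\sigma\in\B_h$, then
$\norm{\sigma(t)-\rho(t)}_1\le\Lambda|h|$, and~\textbf{(H2)} gives, for
$|h|$ small,
\[
  \norm{\dv V(\sigma(t))}_\infty
  \le C(m)+K\bigl(\Lambda|h|+\Lambda^2h^2\bigr)\le C(m)+1\,.
\]
Thus $\Q_{\rho_o+hr_o}\sigma\in\B$ by~\eqref{eq:sup}. Since
$\rho=\Q_{\rho_o}\rho$, \eqref{eq:contr} shows that $\Q_{\rho_o+hr_o}$
maps $\B_h$ into itself and is a contraction. Its fixed point is
$\rho_h(t)=S_t(\rho_o+hr_o)$, and
\begin{equation}
  \label{eq:close}
  \norm{\rho_h(t)-\rho(t)}_1\le\Lambda|h|\qquad\text{for }t\in[0,T]\,.
\end{equation}

\medskip\noindent\textbf{3. The quotients converge.}
Write $U=U_w$ and $U^h=U_{V(\rho_h)}$. For $f\in\Lp1$, let
\[
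  \omega_h(f)=\sup_{0\le s\le t\le T}\bigl\|U^h(t,s)f-U(t,s)f\bigr\|_1\,.
\]
This is a seminorm, and $\omega_h(f)\le2\norm{f}_1$. If $f\in\X$, then
$\omega_h(f)\le M(f)\,CT\Lambda|h|$ by~\eqref{eq:stab}, \textbf{(H1)}
and~\eqref{eq:close}. As $\X$ is dense in $\Lp1$,
\begin{equation}
  \label{eq:strong}
  \lim_{h\to0}\omega_h(f)=0\qquad\text{for every }f\in\Lp1\,.
\end{equation}

Subtracting the equations for $\rho_h$ and $\rho$, we see that
$r_h=(\rho_h-\rho)/h$ solves~\eqref{eq:quot} weakly, with datum $r_o$.
The right hand side of~\eqref{eq:quot} equals $Ar_h+e_h$, where
\[
  e_h=-\frac1h\dv\Bigl(\rho\,
  \bigl[V(\rho_h)-V(\rho)-DV(\rho)(\rho_h-\rho)\bigr]\Bigr),
  \qquad
  \norm{e_h(t)}_1\le RK\Lambda^2|h|\,,
\]
by~\textbf{(H2)} and~\eqref{eq:close}. Write~\eqref{eq:duhamel} for
$r_h$ and subtract~\eqref{eq:r}:
\begin{align*}
  r_h(t)-r(t)={}&(U^h-U)(t,0)\,r_o+\int_0^t(U^h-U)(t,s)\,A(s)\,r(s)\dd s\\
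  &+\int_0^tU^h(t,s)\,\bigl[e_h(s)+A(s)\bigl(r_h(s)-r(s)\bigr)\bigr]\dd s\,.
\end{align*}
Take $\Lp1$ norms and apply Gronwall's lemma:
\[
  \sup_{t\le T}\norm{r_h(t)-r(t)}_1\le e^{\kappa T}
  \left(\omega_h(r_o)+\int_0^T\omega_h\bigl(A(s)\,r(s)\bigr)\dd s
    +TRK\Lambda^2|h|\right).
\]
The integrand is at most $2\kappa\norm{r(s)}_1$.
By~\eqref{eq:strong} and dominated convergence, the right hand side
vanishes as $h\to0$. Item~2 is proved.

\medskip\noindent\textbf{4. The derivative is bounded.}
Under the hypotheses of item~3, $\nabla w$ and $\nabla^3w$ are bounded,
and then so is $\nabla^2w$ by Taylor's formula. By~\eqref{eq:grad} with
$p=\infty$, $\rho(t)$ stays bounded in $\W1\infty$. Since
$\norm{A(t)\,r(t)}_\infty\le K(m)\norm{\rho(t)}_{\W1\infty}\norm{r(t)}_1$,
formulas~\eqref{eq:r} and~\eqref{eq:sup} show that $r$ is bounded. By
item~1 it is a Kru\v zkov solution. It is the only one, because
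Kru\v zkov solutions are weak solutions. \qed

\begin{thebibliography}{99}
\small

\bibitem{B} A.~Bielecki. Une remarque sur la m\'ethode de
  Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations
  diff\'erentielles ordinaires. \emph{Bull. Acad. Polon. Sci. Cl.~III},
  4:261--264, 1956.

\bibitem{BG} A.~Bressan and G.~Guerra. Shift-differentiability of the
  flow generated by a conservation law. \emph{Discrete Contin. Dynam.
    Systems}, 3:35--58, 1997.

\bibitem{CHM} R.~M. Colombo, M.~Herty, and M.~Mercier. Control of the
  continuity equation with a non local flow. \emph{ESAIM Control Optim.
    Calc. Var.}, 17:353--379, 2011. Statements and numbering are quoted
  from the February 2009 preprint, arXiv:0902.2623.

\bibitem{CL} R.~M. Colombo and M.~L\'ecureux-Mercier. Nonlocal crowd
  dynamics models for several populations. \emph{Acta Math. Sci.},
  32:177--196, 2012. arXiv:1110.3596.

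\bibitem{CMR} R.~M. Colombo, M.~Mercier, and M.~D. Rosini. Stability
  and total variation estimates on general scalar balance laws.
  \emph{Commun. Math. Sci.}, 7:37--65, 2009.

\bibitem{CR} R.~M. Colombo and E.~Rossi. Nonlocal conservation laws in
  bounded domains. \emph{SIAM J. Math. Anal.}, 50:4041--4065, 2018.
  arXiv:1711.05083.

\bibitem{CrL} G.~Crippa and M.~L\'ecureux-Mercier. Existence and
  uniqueness of measure solutions for a system of continuity equations
  with non-local flow. \emph{NoDEA Nonlinear Differential Equations
    Appl.}, 20:523--537, 2013. arXiv:1112.4132.

\bibitem{FGIZ} J.~Friedrich, S.~G\"ottlich, E.~Iacomini, and
  F.~Ziegler. Uncertainty quantification for nonlocal traffic flow:
  Sensitivity analysis and polynomial chaos methods. arXiv:2612.09910,
  2026.

\bibitem{GHL} P.~Gwiazda, S.~C. Hille, and K.~{\L}yczek. Existence and
  differentiability in parameter of the measure solution to a perturbed
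  non-linear transport equation. arXiv:2007.01631, 2020.

\bibitem{Kato} T.~Kato. Quasi-linear equations of evolution, with
  applications to partial differential equations. In \emph{Spectral
    Theory and Differential Equations}, Lecture Notes in Math.~448,
  pages 25--70. Springer, 1975.

\bibitem{KP} A.~Keimer and L.~Pflug. Existence, uniqueness and
  regularity results on nonlocal balance laws. \emph{J. Differential
    Equations}, 263:4023--4069, 2017.

\bibitem{KPS} A.~Keimer, L.~Pflug, and M.~Spinola. Existence,
  uniqueness and regularity of multi-dimensional nonlocal balance laws
  with damping. \emph{J. Math. Anal. Appl.}, 466:18--55, 2018.

\bibitem{K} S.~N. Kru\v zkov. First order quasilinear equations with
  several independent variables. \emph{Mat. Sb. (N.S.)},
  81(123):228--255, 1970.

\end{thebibliography}

\end{document}
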